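\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M_0}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bmm}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
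\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Bridgeland moduli stacks for 2-Calabi--Yau categories: normality and irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be a connected 2-Calabi--Yau category and $\sigma$ any stability condition on $\D$ with proper moduli. For $v^2>0$ we prove that the stack of $\sigma$-semistable objects of class $v$ is irreducible exactly when it contains a stable object. It is normal exactly when, in addition, the codimension two singularities of its moduli space are of type $A$. We also prove that the moduli space, if nonempty, is normal and irreducible for all $v$ and $\sigma$, and we describe it when there are no stable objects. These results sharpen and extend a theorem of Arbarello and Sacc\`a.
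\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

Let $\D$ be a connected 2-Calabi--Yau category, such as the derived category of a K3 or abelian surface, or the Kuznetsov component of a cubic fourfold. A stability condition $\sigma$ and a Mukai vector $v$ determine a stack of semistable objects $\M_\sigma(v,\D)$ and a good moduli space $M_\sigma(v,\D)$. This paper decides when these are normal and when they are irreducible.

For sheaves on a K3 surface with a generic polarization, the two questions go back to Mukai \cite{Muk87} and to Kaledin, Lehn and Sorger \cite{KLS06}. For generic stability conditions on K3 surfaces and cubic fourfolds, see \cite{BM14}, \cite{BLM21}, \cite{Sa23}. Using the ext-quiver of \cite{AS18}, Arbarello and Sacc\`a treated non-generic stability conditions on these categories, and on Gushel--Mukai categories. They showed that $M_\sigma(v,\D)$ is normal and irreducible if $v^2>0$ and $\sigma\in\Stab^\dagger(\D)$ avoids the totally semistable walls \cite[Theorems 5.1 and 5.5]{AS23}.

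Our main result, Theorem \ref{stack}, concerns the stack, where both properties are stronger. For $v^2>0$ it gives necessary and sufficient conditions. \emph{The stack $\M_\sigma(v,\D)$ is irreducible if and only if it contains a stable object. It is normal if and only if, moreover, $M_\sigma(v,\D)$ has no transversal singularity of type $D$ or $E$ in codimension two.} At a general point of a wall that is not totally semistable, normality fails in exactly one case, which is of O'Grady's ten-dimensional type (Corollary \ref{wall}). Crawley-Boevey had pointed out that the zero fibre of a quiver moment map need not be normal \cite[Introduction]{CB03}. In the positive direction, Vernet \cite{Ver22} obtained rational singularities under a total negativity assumption on the quiver.

Thus the absence of total semistability is the right hypothesis for the stack. For the moduli space it is not needed. \emph{Every nonempty $M_\sigma(v,\D)$ is normal and irreducible} (Theorem \ref{space}). When $\HH_1(\D)=0$, as in \cite{AS23}, it is isomorphic to a point, to a symmetric product of a surface, or to a moduli space containing stable objects.

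Both theorems hold for every connected 2-Calabi--Yau category and every stability condition with proper moduli, in the sense of Section \ref{notation}. We do not deform $\D$ to a surface; whether this is always possible is asked in \cite[Question 5.26]{Per26}. Nor do we use a classification of walls, a nonemptiness theorem, or the signature of the Mukai lattice.

In Section \ref{quivers} we carry out the local analysis, which rests on the work of Crawley-Boevey and on Davison's local structure theorem \cite{Dav21}. In Section \ref{families} we use Hodge symmetry to bound from below the Mukai pairing of two stable objects of the same phase. This bound takes the place of the lattice theory of \cite{BM14}. In Section \ref{spaces} we combine it with the study of maximal strata from \cite{AS23} and with a Chern class argument of Mukai, which we extend to polystable objects. Section \ref{stacks} is devoted to the stack.

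\section{Notation}\label{notation}

The ground field is $\CC$. A \emph{connected 2-Calabi--Yau category} is an admissible subcategory $\D\subset \D^b(X)$, with $X$ smooth and projective, satisfying two conditions. First, its Serre functor is isomorphic to $[2]$ at the level of Fourier--Mukai kernels. Second, $\HH^0(\D)=\CC$ and $\HH^i(\D)=0$ for $i<0$. We have $\HH_i(\D)\cong\HH^{2-i}(\D)$, and $\HH_{-i}(\D)$ is dual to $\HH_i(\D)$. Hence
\[
\dim\HH_{\pm2}(\D)=1,\qquad \HH_i(\D)=0\quad\text{for }|i|>2 .
\]
By this vanishing a generator of $\HH_2(\D)$ lifts to negative cyclic homology, so $\D$ is left 2-Calabi--Yau in the sense of \cite{Dav21}. We write $v(E)\in K_{num}(\D)$ for the class of an object, and $\la\ ,\ \ra=-\chi$.

We fix a numerical stability condition $\sigma$ on $\D$ and a phase $\phi$. We let $\cP=\cP(\phi)$ be the finite length abelian category of semistable objects of that phase. All stable objects will belong to $\cP$, and a \emph{factor} of an object is a Jordan--H\"older factor.

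We assume that $\sigma$ has \emph{proper moduli}. This means that, for each $v\in K_{num}(\D)$, the objects of $\cP$ of class $v$ form an open substack of finite type of the stack of universally gluable objects of $\D$, and that this substack has a proper good moduli space
\[
\M(v)=\M_\sigma(v,\D)\longrightarrow M(v)=M_\sigma(v,\D)
\]
parametrizing $S$-equivalence classes. We identify closed points of $\M(v)$ and of $M(v)$ with polystable objects. The assumption holds on $\Stab^\dagger(\D)$ for the categories of \cite{AS23}, by \cite{Tod08}, \cite{AHLH23}, \cite{BLM21}, \cite{PPZ22}. Direct sum defines morphisms $M(a)\times M(b)\to M(a+b)$. They are proper and quasi-finite, hence finite.

For $A,B\in\cP$ the groups $\Ext^i(A,B)$ vanish unless $0\le i\le2$, and
\begin{equation}\label{RR}
\la v(A),v(B)\ra=\ext^1(A,B)-\hom(A,B)-\hom(B,A).
\end{equation}
If $E$ is stable of class $w$, then $\Ext^1(E,E)$ is a symplectic vector space of dimension $w^2+2$. So $w^2$ is even, and either $w^2\geq0$, or $w^2=-2$ and $E$ is \emph{spherical}.

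\section{Quivers}\label{quivers}

\subsection{The moment map}

Let $Q$ be a quiver with vertex set $I$, with $g_i$ loops at $i$ and $a_{ij}$ edges between $i\ne j$. Let $\Gamma$ be its underlying graph with the loops erased. We define the Tits form $q$ of $\Gamma$, a symmetric bilinear form $\la\ ,\ \ra$ on $\ZZ^I$, and a function $p$ by
\[
q(\bn)=\sum_i n_i^2-\sum_{i<j}a_{ij}n_in_j,\qquad
\la\bn,\bn\ra=-2q(\bn)+2\sum_i g_in_i^2,\qquad
p(\bn)=\tfrac12\la\bn,\bn\ra+1 .
\]
We write $\epsilon_i$ for the coordinate vectors and $|\bn|=\sum n_i$. If $Q$ is extended Dynkin (the one-loop quiver is allowed), $\delta$ denotes its minimal positive imaginary root.

Given $\bn\ge0$, the group $G=\prod\GL(V_i)$, with $\dim V_i=n_i$, acts on the representations of the double of $Q$. The moment map is $\mu_\bn=\sum_e[x_e,y_e]$, with values in the elements of total trace zero. We always give
\[
\mu_\bn^{-1}(0)\qquad\text{and}\qquad \fM(\bn)=\mu_\bn^{-1}(0)\git G
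\]
their natural scheme structures. Set
\[
\Sigma=\{\,\bn\ge0,\ \bn\neq0\ \mid\ \la\ba,\bb\ra\geq2\ \text{ whenever }\bn=\ba+\bb\text{ with }\ba,\bb\ge0\text{ nonzero}\,\}.
\]
We will use the following results of Crawley-Boevey. In (Q3) and (Q4) all the $n_i$ are positive.

\smallskip\noindent
{\bf (Q1)} \cite[Theorems 1.2 and 5.6]{CB01}. There is a simple representation in $\mu_\bn^{-1}(0)$ if and only if $\bn\in\Sigma$. In this case the simple representations are dense, and $\mu_\bn^{-1}(0)$ is an integral complete intersection of the expected dimension $\dim G-1+2p(\bn)$.

\smallskip\noindent
{\bf (Q2)} \cite[Theorem 1.1]{CB03}. The variety $\fM(\bn)_{red}$ is normal.

\smallskip\noindent
{\bf (Q3)} \cite[Corollary 6.4]{CB03}. Consider the points of $\mu_\bn^{-1}(0)$ whose semisimplification is fixed by $G$, that is, has representation type $(n_i,\epsilon_i)_{i\in I}$. They form a set of dimension at most $\dim G-1+p(\bn)+\sum g_i$.

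\smallskip\noindent
{\bf (Q4)} \cite[Theorem 8.1]{CB01}. Suppose that $Q$ is connected, that $\la\bn,\epsilon_i\ra\geq0$ for all $i$, and that $\bn\notin\Sigma$. Then one of the following holds.
\begin{itemize}
\item[(I)] $Q$ is extended Dynkin and $\bn=m\delta$, with $m\geq2$.
\item[(II)] $I=J\sqcup K$, a single edge joins $J$ to $K$, and its ends $j\in J$, $k\in K$ satisfy $n_j=n_k=1$.
\item[(III)] $I=J\sqcup K$, a single edge joins $J$ to $K$, with ends $j\in J$, $k\in K$, and $n_j=1$. The quiver $Q|_K$ is extended Dynkin, $\delta_k=1$, and $\bn|_K=m\delta$ with $m\geq2$.
\end{itemize}

\subsection{The scheme structure of the quotient}

Reducedness of $\fM(\bn)$ for flat moment maps is due to Zhou \cite[Theorem B]{Zh22}, after Gan and Ginzburg \cite{GG06}. We need it for all $\bn$. For this we check that the reduction steps of \cite{CB02} respect scheme structures.

\begin{lem}\label{drop}
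If $\la\bn,\epsilon_i\ra<0$, then $\fM(\bn)\cong\fM(\bn-\epsilon_i)$ as schemes.
\end{lem}

\begin{proof}
Put $m=n_i$ and $W=\bigoplus_{j\neq i}V_j^{a_{ij}}$. The hypothesis says that $g_i=0$ and $2m>\dim W$. With suitable signs, the arrows at $i$ form two maps $a:V_i\to W$ and $b:W\to V_i$, and the equation at $i$ is $ba=0$. The other equations involve $a$ and $b$ only through $x=ab$.

The $\GL(V_i)$-invariants in the ideal of entries of $ba$ are the functions $\tr(ba\varphi)$, with $\varphi$ an equivariant polynomial map to $\End(V_i)$. Such maps are generated over the invariants by the identity and by the maps $bea$, for $e\in\End(W)$. So the fundamental theorems of invariant theory give
\[
\big(\CC[a,b]/(ba)\big)^{\GL(V_i)}=R/I_{m+1},\qquad R=\CC[\End W]/(\tr x,\ x^2),
\]
where $I_k$ is generated by the $k\times k$ minors of $x$. For $\bn-\epsilon_i$ we get $R/I_m$, while the remaining variables, equations and group are the same. It is therefore enough to prove that $I_m=0$ in $R$ (compare \cite{Wey89}).

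Consider the exterior algebra over $R$ on generators $e_k,f_k$, for $1\le k\le\dim W$. Set $\xi=\sum x_{kl}e_kf_l$ and $\Lambda=\sum\partial_{f_k}\partial_{e_k}$. Then
\[
\Lambda(\xi^m)=m\tr(x)\,\xi^{m-1}-m(m-1)\,\xi^{m-2}\sum_{k,l}(x^2)_{kl}\,e_kf_l=0 .
\]
The dual Lefschetz operator $\Lambda$ is injective in degrees greater than $\dim W$, so $\xi^m=0$. The coefficients of $\xi^m$ are the $m\times m$ minors of $x$ multiplied by $\pm m!$.
\end{proof}

\begin{prop}\label{reduced}
The scheme $\fM(\bn)$ is normal.
\end{prop}

\begin{proof}
By (Q2) it suffices to prove that it is reduced. We use induction on $|\bn|$. We may assume that all $n_i$ are positive and that $Q$ is connected. By Lemma \ref{drop} and (Q1), we may also assume that we are in one of the cases of (Q4).

We first treat an auxiliary case. Attach a new vertex $\infty$, by one edge, to a vertex $k$ of an extended Dynkin quiver with $\delta_k=1$. Every nonzero $\ba$ with $0\le\ba\leq\epsilon_\infty+m\delta$ satisfies $p(\ba)\leq a_k$, and equality holds for $\ba=\epsilon_\infty+m\delta$. Hence $p(\epsilon_\infty+m\delta)\ge\sum p(\ba^{(t)})$ for every decomposition into nonzero dimension vectors $\ba^{(t)}$. This is the flatness criterion of \cite[Theorem 1.1]{CB01}, so $\fM(\epsilon_\infty+m\delta)$ is reduced by Zhou's theorem.

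In case (I), setting the two arrows at $\infty$ equal to zero gives a closed immersion $\fM(m\delta)\to\fM(\epsilon_\infty+m\delta)$. It is surjective, because every representation of dimension $\epsilon_\infty+m\delta$ has a composition factor of dimension $\epsilon_\infty$ \cite[Lemma 5.4]{CB02}. The target is reduced, so the immersion is an isomorphism.

In cases (II) and (III), add the traces of the equations at the vertices of $J$. The result is, up to sign, the scalar that the connecting edge contributes to the equation at $j$. Therefore, as schemes,
\[
\mu_\bn^{-1}(0)=\mu_{\bn|_J}^{-1}(0)\times\mu^{-1}_{\epsilon_\infty+\bn|_K}(0),
\]
where $\infty$ is a new vertex attached to $k$. The group $\GL(V_j)=\CC^*$ acts on the second factor through the scalars of $\prod_{i\in K}\GL(V_i)$. Hence $\fM(\bn)=\fM(\bn|_J)\times\fM(\epsilon_\infty+\bn|_K)$. The first factor is reduced by induction. In case (III) the second factor is the auxiliary one. In case (II) it equals $\fM(\bn|_K)$ by Lemma \ref{drop}, and induction applies again.
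\end{proof}

\subsection{Kleinian dimension vectors}

We say that $\bn$ is \emph{Kleinian of type} $A_r$, $D_r$ or $E_r$ (with $r\geq 1$) if $\Gamma$ is the corresponding extended Dynkin graph, $\bn=\delta$, and $g_i=0$ whenever $\delta_i>1$. Such vectors already appear in the codimension two analysis of \cite[Section 8]{CB03} and \cite{BS21}. The next lemma is the form of that analysis which we need.

\begin{lem}\label{codim}
Let $\bn\in\Sigma$, with all $n_i>0$ and $|\bn|\geq2$. Then $p(\bn)-\sum g_i\geq1$, with equality if and only if $\bn$ is Kleinian.
\end{lem}

\begin{proof}
Put $c_i=\sum_{j\neq i}a_{ij}n_j-2n_i$. Then
\[
2\Big(p(\bn)-\sum g_i-1\Big)=\sum_i\big(n_ic_i+2g_i(n_i^2-1)\big).
\]
The inequality $\la\epsilon_i,\bn-\epsilon_i\ra\geq2$ reads $c_i\geq-2g_i(n_i-1)$. So the $i$-th term of the sum is at least $2g_i(n_i-1)\geq0$. The sum vanishes if and only if $g_i(n_i-1)=0$ and $c_i=0$ for every $i$.

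Suppose that it vanishes. The graph $\Gamma$ is connected because $\bn\in\Sigma$, and its Cartan matrix annihilates the positive vector $\bn$. So $\Gamma$ is extended Dynkin and $\bn=m\delta$. If $m\geq2$, there are no loops and $\la\delta,\bn-\delta\ra=0$, contradicting $\bn\in\Sigma$. Thus $\bn$ is Kleinian. The converse is clear.
\end{proof}

\begin{lem}\label{ADE}
Let $\bn$ be Kleinian. Then $\mu_\bn^{-1}(0)$ is normal in type $A$. In types $D$ and $E$ it is not normal at the origin.
\end{lem}

\begin{proof}
The loops sit at vertices of dimension one, so they do not enter the equations. They contribute an affine space as a factor, and we may assume there are none. Then $\delta\in\Sigma$, and by (Q1) the scheme $\mu_\delta^{-1}(0)$ is a complete intersection of dimension $\sum\delta_i^2+1$. It is smooth at a point exactly when $d\mu_\delta$ is surjective there, that is, when the representation has only scalar endomorphisms.

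In type $A_r$ the equations are $x_0y_0=\dots=x_ry_r$. A point is singular when two of the pairs $(x_e,y_e)$ vanish. This happens in codimension three, so Serre's criterion gives normality.

In types $D$ and $E$, choose a vertex $i$ with $\delta_i=2$, and use the notation $a,b,W$ of Lemma \ref{drop}. Here $\dim W=4$. Choose a line $L\subset V_i$ and nonzero maps
\[
a:V_i/L\to W,\qquad b:W\to L,\qquad\text{with } ba=0 .
\]
The resulting pairs $(a,b)$ form a family of dimension $1+4+4-1=8=\dim\Hom(V_i,W)$, and they satisfy $ab=0$. On each edge $e$ not meeting $i$, let $x_e$ be arbitrary and let $y_e=0$. We obtain a cone in $\mu_\delta^{-1}(0)$ of dimension
\[
\sum_{j<k}a_{jk}\delta_j\delta_k=\sum_j\delta_j^2 ,
\]
hence of codimension one. Each of its points has a non-scalar endomorphism, given by $V_i\to V_i/L\cong L\subset V_i$ at $i$ and by zero elsewhere. So $\mu_\delta^{-1}(0)$ is singular along a divisor through the origin.
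\end{proof}

\subsection{The ext-quiver}

Let $F=\bigoplus F_i^{n_i}$ be polystable of class $v$, where the $F_i$ are stable, pairwise non-isomorphic, and of class $v_i$. The ext-quiver of $F$ has
\[
g_i=\tfrac12v_i^2+1,\qquad a_{ij}=\la v_i,v_j\ra=\ext^1(F_i,F_j).
\]
The map $\epsilon_i\mapsto v_i$ preserves the bilinear forms, and $G=\Aut(F)$. We call $F$ \emph{Kleinian} if $\bn$ is.

By \cite[Theorem 5.11]{Dav21} there are an affine $G$-scheme $U$ with a fixed point, and a diagram
\begin{equation}\label{local}
\begin{array}{ccccc}
{[\mu_\bn^{-1}(0)/G]}&\longleftarrow&[U/G]&\longrightarrow&\M(v)\\
\downarrow&&\downarrow&&\downarrow\\
\fM(\bn)&\longleftarrow&U\git G&\longrightarrow&M(v)
\end{array}
\end{equation}
with cartesian squares and \'etale horizontal arrows, which send the fixed point to $0$ and to $F$. For the categories considered there, the analytic version is in \cite[Section 4]{AS23}.

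By Proposition \ref{reduced}, $M(v)$ is normal. Its connected components are therefore irreducible, and we call them simply \emph{components}.

The horizontal arrows in \eqref{local} preserve closed points and stabilizers. So they match stable objects with simple representations, both being the closed points with stabilizer $\CC^*$. The stable locus of $M(v)$ is open, and smooth of dimension $v^2+2$. A component meeting it will be called a \emph{stable component}. From (Q1) we get
\begin{equation}\label{stablecomp}
F\text{ lies on a stable component}\quad\iff\quad\bn\in\Sigma .
\end{equation}

\begin{lem}\label{factor}
Let $N\subset M(w)$ be a stable component, and let $T$ be a factor of a point of $N$, of class $t\neq w$. Then $\la t,w\ra\geq t^2+2$. If $w^2=0$, then $\la t,w\ra=0$.
\end{lem}

\begin{proof}
By \eqref{stablecomp} we have $\la t,w-t\ra\geq2$, which is the first assertion. In particular all the factors of the given point pair non-negatively with $w$. These pairings add up to $w^2$, which gives the second assertion.
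\end{proof}

\section{Complete families}\label{families}

\subsection{Covering a stable component}

Let $N\subset M(w)$ be a stable component, of dimension $d=w^2+2>0$. Bejleri, Elmanto and Satriano prove that a good moduli space morphism with separated target acquires a section after an alteration \cite[Theorem 1.1]{BES24}. Apply this over $N$, and then use Chow's lemma and resolution of singularities. We obtain a smooth connected projective variety $Y$ and a morphism $Y\to\M(w)$ such that $Y\to N$ is surjective and generically finite. The corresponding object $\E\in\D^b(Y\times X)$ will be called a \emph{complete family} for $N$.

There is a dense open set $N^\circ\subset N$ of stable points over which $Y\to N$ is finite \'etale. At points $y$ above $N^\circ$, the Kodaira--Spencer map $T_yY\to\Ext^1(\E_y,\E_y)$ is an isomorphism.

The kernel $\E$ defines a functor $\Phi:\D^b(Y)\to\D$ with $\Phi(\cO_y)=\E_y$. Up to the Serre functor of $Y$, its right adjoint is
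\[
\Psi:\D\longrightarrow\D^b(Y),\qquad \Psi(A)=Rp_{Y*}R\mathcal Hom(\E,p_X^*A).
\]
The derived fibre of $\Psi(A)$ at $y$ is $R\Hom(\E_y,A)$. Hence, for $A\in\cP$:
\begin{equation}\label{bundle}
\parbox{.85\textwidth}{\it If $\Hom(\E_y,A)=\Hom(A,\E_y)=0$ for all $y\in Y$, then $\Psi(A)[1]$ is a vector bundle of rank $\la w,v(A)\ra$.}
\end{equation}

\subsection{Hochschild homology}

An object $A$ of a dg category has trace maps $\tau_A:\Ext^i(A,A)\to\HH_{-i}$, induced by the Hochschild chains of length zero. They commute with dg functors. We recall three standard facts.

\smallskip\noindent
{\bf a)} The Calabi--Yau structure of $\D$ is a linear form on $\HH_{-2}(\D)$, and its composite with $\tau_A$ is the trace of Serre duality. So $\tau_A:\Ext^2(A,A)\to\HH_{-2}(\D)$ is an isomorphism when $A$ is stable.

\smallskip\noindent
{\bf b)} For smooth projective varieties, the Todd-twisted HKR isomorphisms $\HH_i\cong\bigoplus_{p-q=i}H^{p,q}$ identify the action of a Fourier--Mukai functor with the cohomological transform given by the Mukai vector of its kernel \cite[Theorem 1.2]{MS09}, \cite{Ram10}. For a line bundle $L$ on $Y$, the map $\tau_L:H^i(Y,\cO_Y)\to\HH_{-i}(Y)$ is injective. Indeed, after tensoring by $L^{-1}$ it becomes the inclusion of an HKR summand.

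\smallskip\noindent
{\bf c)} The space $\HH_*(\D)$ is a direct summand of $\HH_*(X)$ \cite{Kuz09}. Adjoint functors induce adjoint maps for the Mukai pairing \cite{CW10}. By semiorthogonality, this pairing is perfect between $\HH_2(\D)$ and $\HH_{-2}(\D)$.

\begin{prop}\label{span}
Let $N\subset M(w)$ be a stable component, with $w^2\geq0$. Let $T$ be a stable object of class $t$ which is not a factor of any point of $N$. Then $\la w,t\ra\geq1$. If $\la w,t\ra=1$ and $t^2\geq0$, then $t^2=0$ and $\HH_1(\D)\neq0$.
\end{prop}

\begin{proof}
Take a complete family for $N$. We first prove that $\Psi_*$ is injective on the line $\HH_{-2}(\D)$.

Let $y$ lie above $N^\circ$. On $\Ext^1(\cO_y,\cO_y)=T_yY$ the functor $\Phi$ induces the Kodaira--Spencer map. By Serre duality there are $\xi,\eta\in T_yY$ with $\Phi(\eta\circ\xi)\neq0$. By a), the map $\Phi_*$ is nonzero on $\HH_{-2}(Y)$. By b), the map $\Phi_*:H^*(Y,\CC)\to H^*(X,\CC)$ is defined over $\mathbb Q$. It thus commutes with complex conjugation, which exchanges $\HH_{-2}$ and $\HH_2$. So $\Phi_*$ maps $\HH_2(Y)$ onto the line $\HH_2(\D)$. Now c) shows that $\Psi_*$ is injective on $\HH_{-2}(\D)$.

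Since $\tau_{\Psi T}\circ\Psi=\Psi_*\circ\tau_T$, the algebra homomorphism
\[
\Psi:\Ext^*(T,T)\longrightarrow\Ext^*(\Psi T,\Psi T)
\]
is injective in degree two. By Serre duality it is injective in all degrees. By \eqref{bundle} we have $\Psi T=L[-1]$, where $L$ is a vector bundle of rank $\la w,t\ra$. As $\Psi T\neq0$, this rank is positive.

Suppose that $L$ is a line bundle. Then $\Ext^*(T,T)$ is a subalgebra of $H^*(Y,\cO_Y)$, which is conjugate to the algebra of holomorphic forms on $Y$. If $t^2>0$, then $\ext^1(T,T)\geq4$, and a symplectic basis gives nonzero holomorphic one-forms $\alpha,\beta,\gamma$ with
\[
\alpha\wedge\beta\neq0,\qquad\alpha\wedge\gamma=\beta\wedge\gamma=0 .
\]
This is impossible at a general point of $Y$. If $t^2=0$, take $0\ne e\in\Ext^1(T,T)$. Then $\Psi_*\tau_T(e)=\pm\tau_L(\Psi e)\neq0$ by b). So $\HH_{-1}(\D)$ and its dual $\HH_1(\D)$ are nonzero.
\end{proof}

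\begin{cor}\label{index}
Let $w\neq w'$ be classes of non-spherical stable objects, with $\la w,w'\ra\leq1$. Then $w^2=w'^2=0$, $\la w,w'\ra=1$, and $\HH_1(\D)\neq0$.
\end{cor}

\begin{proof}
By Lemma \ref{factor}, neither object is a factor of a point in the component of the other. Apply Proposition \ref{span} in both orders.
\end{proof}

\subsection{Mukai's argument}

The next proposition adapts the Chern class computation of \cite{Muk87} and \cite[Theorem 4.1]{KLS06}. There the base is a complete component consisting of stable sheaves, and $v=w$.

\begin{prop}\label{mukai}
Let $\E$ be a complete family for a stable component $N\subset M(w)$, with $w^2\geq0$. Let $T\in\cP$ be an object, possibly zero, having no factor in common with any point of $N$. Let $v=nw+v(T)$ with $n\geq1$, and assume that $\la v,w\ra<w^2+2$. Then, for every $A\in\cP$ of class $v$, there is a point $y\in Y$ such that
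\[
\Hom(\E_y,A)\neq0\qquad\text{or}\qquad\Hom(A,\E_y)\neq0 .
\]
\end{prop}

\begin{proof}
Put $r=\la v,w\ra$, so that $r<d=\dim Y$. If the conclusion fails for $A$, then $c_d(-[\Psi A])=0$ by \eqref{bundle}.

Choose distinct points $E_1,\dots,E_n$ of $N^\circ$, and set $F=E_1\oplus\dots\oplus E_n\oplus T$. By adjunction, $\Psi$ preserves numerical equivalence. By Riemann--Roch, the Chern characters of $\Psi A$ and $\Psi F$ are then numerically equivalent. Therefore
\begin{equation}\label{zero}
\int_Yc_d(-[\Psi F])=0 .
\end{equation}

We compute this number directly. Let $P\subset Y$ be the nonempty finite set of points above $E_1,\dots,E_n$. Represent $\Psi F$ by a complex of vector bundles
\[
K^0\xrightarrow{\ \alpha\ }K^1\xrightarrow{\ \beta\ }K^2 .
\]
For $y\notin P$, the objects $\E_y$ and $F$ have no common factor, so $\alpha(y)$ is injective and $\beta(y)$ is surjective. Near $y\in P$, the complex is the sum of a split exact complex and of a complex $\cO\to\cO^{r+2}\to\cO$ whose differentials vanish at $y$. Their derivatives along $\xi\in T_yY$ are, up to sign, the maps
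\[
\Hom(\E_y,F)\to\Ext^1(\E_y,F)\to\Ext^2(\E_y,F)
\]
given by composition with the Kodaira--Spencer class of $\xi$. For $\xi\neq0$ both are nonzero, the second by Serre duality. So the entries of each differential generate the maximal ideal of $y$.

Let $\rho:\widetilde Y\to Y$ be the blow-up of $P$, with exceptional divisor $D$. By the local description, $\rho^*K^0$ saturates to a subbundle $B^0\subset\rho^*K^1$ with $B^0/\rho^*K^0\cong\cO_D(D)$. Likewise the image $B^2$ of $\rho^*\beta$ is locally free, with $\rho^*K^2/B^2\cong\cO_D$. Thus $H=\ker(\rho^*\beta)/B^0$ is a vector bundle of rank $r$, and
\[
[H]=-\rho^*[\Psi F]-[\cO(D)]-[\cO(-D)]+2[\cO],\qquad
c(H)=\frac{\rho^*c(-[\Psi F])}{1-D^2}.
\]
Classes of positive degree pulled back from $Y$ have zero product with $D$. Since $d$ is even and $r<d$, we get
\[
0=\int_{\widetilde Y}c_d(H)=\int_Yc_d(-[\Psi F])+D^d=\int_Yc_d(-[\Psi F])-|P| .
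\]
This contradicts \eqref{zero}.
\end{proof}

\section{Normality and irreducibility of moduli spaces}\label{spaces}

This section is devoted to the following theorem.

\begin{theorem}\label{space}
Let $\D$ be a connected 2-Calabi--Yau category, $\sigma$ a stability condition with proper moduli, and $v$ the class of a nonzero semistable object. Then $M(v)=M_\sigma(v,\D)$ is normal and irreducible.

Moreover, there are distinct classes $w_j$ of stable objects, and positive integers $m_j$ with $v=\sum m_jw_j$, such that direct sum induces an isomorphism
\begin{equation}\label{product}
\prod_jS^{m_j}M(w_j)\xrightarrow{\ \sim\ }M(v).
\end{equation}
The factors with $w_j^2=-2$ are points. The product of the other factors, if there are any, is one of the following:
\begin{itemize}
\item[1)] $M(w)$, with $w^2>0$;
\item[2)] $S^nM(u)$, with $u^2=0$;
\item[3)] $S^nM(u)\times M(u')$, with $u^2=u'^2=0$ and $\la u,u'\ra=1$.
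\end{itemize}
Case {\rm 3)} can only occur if $\HH_1(\D)\neq0$.
\end{theorem}

\subsection{Minimal objects}

Call a polystable object $F=\bigoplus F_i^{n_i}$ \emph{minimal} if its length $|\bn|$ is the smallest possible on its component, and $n_i=1$ for each non-spherical $F_i$. Every component contains a minimal object. Indeed, non-spherical stable objects move, so their copies can be made distinct without changing the length.

Let $F$ be minimal. As for the maximal strata of \cite[Section 5]{AS23}, no vector $\bmm\leq\bn$ with $|\bmm|\geq2$ belongs to $\Sigma$. Otherwise, by \eqref{stablecomp}, we could deform $\bigoplus F_i^{m_i}$ to a stable object and shorten $F$. It follows that
\begin{equation}\label{positive}
q(\bmm)>0\qquad\text{for all }\ 0\leq\bmm\leq\bn,\ \bmm\neq0 .
\end{equation}
To see this, take a smallest counterexample $\bmm$. Then $|\bmm|\geq2$, and every nontrivial decomposition $\bmm=\ba+\bb$ satisfies $\la\ba,\bb\ra\geq q(\ba)+q(\bb)-q(\bmm)\geq2$. So $\bmm\in\Sigma$, which is impossible.

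By \eqref{positive}, the graph $\Gamma$ of $F$ has neither multiple edges nor cycles.

\begin{lem}\label{shape}
Let $F$ be a minimal object of class $v$.
\begin{itemize}
\item[a)] The list of classes of its non-spherical summands, if nonempty, is $(w)$, or $(u,\dots,u)$, or $(u,\dots,u,u')$, with the properties stated in Theorem \ref{space}.
\item[b)] Assume that $\la v,v_i\ra\geq0$ for every spherical summand $F_i$. Then
\[
F=E_1\oplus\dots\oplus E_n\oplus T,\qquad n\geq1,
\]
where the $E_i$ are distinct stable objects of the same class $w$. Either $w^2>0$, $n=1$ and $T=0$; or $w^2=0$ and $T=0$; or $w^2=0$ and $T$ is stable with $\la v(T),w\ra=1$.
\end{itemize}
\end{lem}

\begin{proof}
a) The classes of two distinct summands have pairing at most one. By Corollary \ref{index}, a summand of positive square is then the only non-spherical one. Suppose instead that all non-spherical summands are isotropic. By the same corollary, any two of them with different classes are joined in $\Gamma$, and then $\HH_1(\D)\ne0$. Since $\Gamma$ has no triangle, at most two classes occur. If two occur, one of them occurs only once, since $\Gamma$ has no cycle of length four.

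b) At a spherical vertex the hypothesis reads $2n_i\leq\sum_{j\neq i}a_{ij}n_j$. Suppose that the set $C$ of vertices with $n_i\geq2$ is nonempty; these vertices are spherical. Let $\bmm$ be the restriction of $\bn$ to $C$ and its neighbours. Then $2m_i\leq\sum_{j\ne i}a_{ij}m_j$ at every vertex. On $C$ this is the hypothesis, and at a neighbour outside $C$ it holds because $m_i=1$. So $q(\bmm)\leq0$, contradicting \eqref{positive}. Hence all the $n_i$ equal one, and every spherical vertex has at least two neighbours.

If there is no spherical vertex, we conclude by a). Otherwise let $S$ be one. It lies in the interior of a path joining two leaves of the forest $\Gamma$. These leaves are non-spherical and not adjacent. By Corollary \ref{index} they have the same class $u$, and $u^2=0$. All vertices of class $u$ have the same neighbours. So the path has length two, and every vertex of class $u$ has $S$ as its only neighbour. By Corollary \ref{index}, no other non-spherical class occurs. A second spherical vertex would, by the same argument, be adjacent to a vertex of class $u$, which is impossible. We take $w=u$ and $T=S$.
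\end{proof}

\begin{rem}\label{applies}
In the situation of Lemma \ref{shape} b), Proposition \ref{mukai} applies to the component of $E_1$ and to $T$. Indeed, the condition on the factors of $T$ follows from Lemma \ref{factor}, and $\la v,w\ra\leq w^2+1$ in all three cases.
\end{rem}

\subsection{Proof of Theorem \ref{space}}

Normality was deduced from Proposition \ref{reduced} and \eqref{local}. We prove irreducibility by induction on the largest length of an object of $\cP$ of class $v$. This number is finite, because stabilizer dimensions are bounded on $\M(v)$. Suppose that $N$ and $N'$ are distinct components of $M(v)$.

\begin{claim}\label{common}
A point of $N$ and a point of $N'$ have no factor in common.
\end{claim}

Suppose that $R\oplus B\in N$ and $R\oplus B'\in N'$, with $R$ stable. Then $B$ and $B'$ have the same class $b$. If $b=0$, both objects vanish and the two points coincide. Otherwise $M(b)$ is connected by induction, and its image under $R\oplus-$ meets both $N$ and $N'$. Both cases are absurd, which proves the Claim.

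Take a minimal object $F\in N$ and a polystable object $A\in N'$. By the Claim and \eqref{RR}, we have $\la v,v_i\ra=\ext^1(A,F_i)\geq0$ for all $i$. So $F=E_1\oplus\dots\oplus E_n\oplus T$, as in Lemma \ref{shape} b). Let $\E$ be a complete family for the component of $E_1$. For each $y\in Y$, the object $\E_y\oplus E_2\oplus\dots\oplus E_n\oplus T$ defines a point of $N$. By the Claim, there is no nonzero morphism between $\E_y$ and $A$ in either direction. This contradicts Proposition \ref{mukai}. Thus $M(v)$ is irreducible.

Now let $F$ be a minimal object of class $v$. Let the $w_j$ be the distinct classes of its stable summands, and let $m_j$ be the number of summands of class $w_j$. Direct sum gives a finite morphism as in \eqref{product}, whose source is integral of dimension $\sum 2g_in_i$. All simple representations of dimension vector at most $\bn$ are one-dimensional. So every point of $\fM(\bn)$ is a sum of one-dimensional representations, and $\dim M(v)\leq\sum2g_in_i$ by \eqref{local}. The morphism is therefore surjective. It is injective on the dense open set of sums of stable objects, hence birational. Since $M(v)$ is normal, it is an isomorphism. The list of cases is Lemma \ref{shape} a). \qed

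\section{Normality and irreducibility of moduli stacks}\label{stacks}

We come to the main theorem.

\begin{theorem}\label{stack}
Let $\D$ be a connected 2-Calabi--Yau category, $\sigma$ a stability condition with proper moduli, and $v$ the class of a semistable object, with $v^2>0$. The following conditions are equivalent:
\begin{itemize}
\item[a)] the stack $\M_\sigma(v,\D)$ is irreducible;
\item[b)] it is an integral local complete intersection of dimension $v^2+1$;
\item[c)] there is a $\sigma$-stable object of class $v$;
\item[d)] $\la a,b\ra\geq2$ whenever $v=a+b$ and $a,b$ are classes of nonzero objects of $\cP$.
\end{itemize}
The stack $\M_\sigma(v,\D)$ is normal if and only if these conditions hold and no polystable object of class $v$ is Kleinian of type $D$ or $E$.
\end{theorem}

\begin{proof}
By Theorem \ref{space} and \eqref{stablecomp}, condition c) holds if and only if $\bn\in\Sigma$ for every polystable object of class $v$. This is condition d).

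Assume c). By \eqref{local} and (Q1), the stack $\M(v)$ is a reduced local complete intersection of dimension $v^2+1$, and its stable locus is dense. That locus is a $\CC^*$-gerbe over an open subset of the irreducible space $M(v)$. So c) implies b), which implies a).

Next assume a).

\begin{claim}\label{nonneg}
If $S$ is a spherical stable object of class $s$, then $\la v,s\ra\geq0$.
\end{claim}

Suppose that $\la v,s\ra<0$. Write an arbitrary polystable object of class $v$ as $S^c\oplus B$, where $S$ is not a summand of $B$. Put
\[
k=\ext^1(S,B)=\la v,s\ra+2c<2c .
\]
A general extension $0\to B\to A\to S^c\to0$ has $\hom(S,A)=\max(c-k,0)$. A general extension $A'$ in the opposite order has $\hom(A',S)=\max(c-k,0)$. By irreducibility and semicontinuity, a general object of $\M(v)$ satisfies both of the corresponding upper bounds. Then \eqref{RR} gives
\[
0<2c-k=-\la v,s\ra\leq2\max(c-k,0).
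\]
This forces $k=0$. So $S$ has the same multiplicity $c=-\la v,s\ra/2$ in every point of $M(v)$, and it has no extensions with the other factors.

Let $F$ be a minimal object of class $v$. Since $v^2>0$, inequality \eqref{positive} shows that $F$ has a non-spherical summand $E$, of class $w$. We have just seen that $\la w,s\ra=0$. Replacing $E$ by any point of $M(w)$ does not change the multiplicity of $S$. So $S$ is not a factor of any point of $M(w)$. This contradicts Proposition \ref{span} and proves the Claim.

By the Claim, a minimal object has the form $F=E_1\oplus\dots\oplus E_n\oplus T$ of Lemma \ref{shape} b). Suppose that $F$ is not stable. Since $v^2>0$, we must have $w^2=0$ and $\la v(T),w\ra=1$. Take a complete family $\E$ for $M(w)$, and set
\[
\mathcal U_+=\{A\mid\Hom(\E_y,A)=0\ \text{ for all }y\},\qquad
\mathcal U_-=\{A\mid\Hom(A,\E_y)=0\ \text{ for all }y\}.
\]
These are open substacks of $\M(v)$, because $Y$ is proper. Consider an extension
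\[
0\to T\to A\to E_1\oplus\dots\oplus E_n\to0
\]
whose $n$ components are all nonzero. We have $\Hom(\E_y,T)=0$ by Lemma \ref{factor}. A nonzero map $\E_y\to\bigoplus E_i$ is an isomorphism onto one summand, so it does not lift to $A$. Hence $A\in\mathcal U_+$. Dually, $\mathcal U_-$ is nonempty. But $\mathcal U_+\cap\mathcal U_-=\emptyset$, by Proposition \ref{mukai} and Remark \ref{applies}. This contradicts a). So $F$ is stable, and a) implies c).

\smallskip
We turn to normality. The stack $\M(v)$ is connected, since its good moduli space is. If it is normal, it is therefore irreducible. By Lemma \ref{ADE} and \eqref{local}, it then has no Kleinian point of type $D$ or $E$.

Conversely, assume that a)--d) hold and that $\M(v)$ is not normal. By Serre's criterion, its singular locus has an irreducible component $\mathcal Z$ of codimension one. Among the closed points of $\mathcal Z$, choose $F$ so that $G=\Aut(F)$ has the least dimension. The object $F$ is polystable. It is not stable, because stable points are smooth.

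In the chart \eqref{local} at $F$, let $Z\subset U$ be the preimage of $\mathcal Z$. It is nonempty, of codimension one. By the choice of $F$, every closed orbit in $Z$ has a stabilizer of dimension $\dim G$. As $G$ is connected, such an orbit is a fixed point. So the points of $Z$ correspond to representations whose semisimplification is fixed by $G$. Comparing the dimensions in (Q1) and (Q3), we get
\[
p(\bn)-\sum g_i\leq1 .
\]
By Lemma \ref{codim}, $F$ is Kleinian. Since $U$ is singular in codimension one, Lemma \ref{ADE} shows that the type is $D$ or $E$.
\end{proof}

\begin{rem}
The normality criterion can be read off the moduli space. Assume a)--d). At a Kleinian point, $M(v)$ is \'etale locally the product of $\CC^{v^2}$ with the Kleinian surface singularity of the same type \cite[Theorem 8.10]{CBH98}. Near any polystable $F$, the points whose automorphism group has the same dimension as $\Aut(F)$ form a locus of codimension $2(p(\bn)-\sum g_i)$. By Lemma \ref{codim}, the strictly semistable points which are not Kleinian thus have codimension at least four. So $\M(v)$ is normal if and only if all the transversal singularities of $M(v)$ in codimension two are of type $A$.
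\end{rem}

On a K3 surface, at a general point of a wall, the classes of all factors of points of $M(v)$ lie in a lattice of rank two \cite[Proposition 5.1]{BM14}. Under this condition the criterion singles out one case.

\begin{cor}\label{wall}
Let $v$ be the class of a stable object, with $v^2>0$. Assume that the classes of the factors of the points of $M(v)$ span a lattice of rank at most two. Then $\M_\sigma(v,\D)$ fails to be normal if and only if
\[
v=2s+4u,\qquad s^2=-2,\quad u^2=0,\quad\la s,u\ra=1,
\]
where $s$ and $u$ are classes of stable objects of $\cP$. In particular it is normal unless $v=2v_0$ with $v_0^2=2$.
\end{cor}

\begin{proof}
Let $F$ be Kleinian of type $D$ or $E$. Two adjacent spherical vertices would span a negative definite lattice of rank two, which is impossible since $v^2>0$. Except in type $D_4$, there are two adjacent vertices with $\delta_i>1$, and such vertices are spherical. So the type is $D_4$, the central vertex is spherical, and the four leaves are not. The leaves are pairwise orthogonal. By Corollary \ref{index} they have the same class $u$, and $u^2=0$. Hence $v=2s+4u$, and $v_0=s+2u$ has square two.

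Conversely, take a stable object $S$ of class $s$ and four distinct stable objects $E_i$ of class $u$. Then $S^2\oplus E_1\oplus\dots\oplus E_4$ is Kleinian of type $D_4$.
\end{proof}

\begin{rem}
The exception occurs. Let $X$ be a K3 surface of Picard rank one. Take the standard stability condition with $\beta=0$ and $\omega^2>2$, for which $\cO_X[1]$ and the skyscraper sheaves are stable of phase one. For distinct points $x_1,\dots,x_4$, the object
\[
\cO_X[1]^2\oplus\cO_{x_1}\oplus\dots\oplus\cO_{x_4},\qquad v=(-2,0,2),
\]
is Kleinian of type $D_4$. By \eqref{stablecomp} there are stable objects of class $v$. So, on the Uhlenbeck wall for O'Grady's vector, the moduli space is normal, while the stack is integral but not normal.
\end{rem}

\begin{rem}
Theorem \ref{stack} does not address classes with $v^2\le0$. For $v=(0,0,n)$ on a K3 surface, the local model of the stack of zero-dimensional sheaves at $\cO_x^n$ is the scheme of commuting pairs of $n\times n$ matrices. Our method says nothing about its normality.
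\end{rem}

\end{document}
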